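\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.}\hskip 4pt}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Almost every connected skew shape is determined\\[3pt] by its Schur function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Generating functions of tableaux of skew shape are determinants, and different shapes may give the same determinant. McNamara and van Willigenburg conjectured a classification of the equalities among skew Schur functions. It has been established for border strips and a few other special families. We prove that almost every connected skew shape with $n$ squares is determined by its Schur function up to rotation. The same holds for every shape that cannot be disconnected by deleting one square. More generally, when the $2\times2$ blocks of a shape form a connected set, we show that a nontrivial equality forces a common divisor $d\geq2$ on the positions where the diagonal length changes. For $d=2$, the only such equalities are those of Stembridge for staircase shapes. These results also hold for the symmetric generating function of reverse plane partitions.
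\end{abstract}

\section{Introduction}

Lascoux and Pragacz \cite{LP} and Hamel and Goulden \cite{HG} wrote the generating function of semistandard Young tableaux of a skew shape as a determinant whose entries are indexed by border strips; see \cite{NP} for recent work on these matrices. Let $\delta_n=(n-1,\ldots,2,1)$. For the shapes $\delta_{n+2k}/\delta_n$, Morales, Pak and Panova \cite{MPP} conjectured an analogous determinant for reverse plane partitions. Their conjecture was proved by Guo, Zhao and Zhong \cite{GZZ} and by Hwang, Kim, Yoo and Yun \cite{HKYY}. Determinants of this kind are also the source of the known coincidences between different shapes, and the smallest nontrivial coincidence occurs inside a staircase. A basic question is therefore how much of the shape the determinant remembers. We show that it nearly always remembers everything, up to a rotation.

We regard a skew shape $F=\lambda/\mu$ as a set of squares up to translation, and we write $(i,j)$ for the square in row $i$ and column $j$. The shape is connected if any two of its squares are joined by a path of squares sharing edges. The skew Schur function is
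\[
s_F=\sum_T x_1^{m_1(T)}x_2^{m_2(T)}\cdots,
\]
where $T$ runs over the semistandard Young tableaux of shape $F$ and $m_i(T)$ counts the entries equal to $i$. Let $F^*$ be the rotation of $F$ by $180^\circ$. Then $s_F=s_{F^*}$. We call a connected shape $F$ \emph{rigid} if $s_{F'}=s_F$ implies $F'=F$ or $F'=F^*$. Not every shape is rigid. For example, Stembridge observed that
\begin{equation}\label{stem}
s_{\delta_n/\mu}=s_{\delta_n/\mu^t},
\end{equation}
where $\mu^t$ is the conjugate of $\mu$; see \cite{RSW}.

Billera, Thomas and van Willigenburg \cite{BTW} classified the equalities among border strips. Reiner, Shaw and van Willigenburg \cite{RSW} reduced the general problem to connected shapes. They also found invariants, such as the row overlaps, and derived many equalities from the Hamel--Goulden determinant. McNamara and van Willigenburg \cite{MW} unified these equalities by means of a composition $D\circ_WE$ of skew shapes, whose definition we shall not need.

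\begin{conj}[\mdseries{McNamara and van Willigenburg \cite{MW}}]\label{conj}
Two connected skew shapes have the same Schur function if and only if they have factorizations under this composition which differ only by rotating some of the factors.
\end{conj}

The difficult part is to show that there are no further equalities. Beyond border strips, this has been done for multiplicity-free skew Schur functions by Gutschwager \cite{Gut}, and for shapes with exactly one $2\times m$ or $m\times2$ block by Jin and Li \cite{JL}. For shapes whose rows all overlap sufficiently, the problem amounts to a case of Rajan's theorem \cite{Raj} on unique factorization of tensor products. To our knowledge, the question was open for a typical shape.

Let $c_n$ be the number of connected skew shapes with $n$ squares. Our main result shows that the ``only if'' part of Conjecture \ref{conj} holds for almost all of them.

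\begin{thm}\label{main}
The proportion of rigid shapes among the connected skew shapes with $n$ squares tends to $1$ as $n\to\infty$. The number of distinct Schur functions of these shapes is asymptotic to $c_n/2$.
\end{thm}

Theorem \ref{main} follows from two criteria for individual shapes. Let $F$ be connected, and let $t_1,\ldots,t_N$ be the lengths of its diagonals, numbered from southwest to northeast. The \emph{core} of $F$ is the skew shape
\[
\overline F=\{(i,j)\in F\mid (i+1,j+1)\in F\},
\]
which has one square for each $2\times2$ block of $F$. Its connected components correspond to the maximal runs of diagonals with $t_x\geq2$. When the core is nonempty, put
\[
d(F)=\gcd\bigl(\{x\mid t_x<t_{x+1}\}\cup\{N-x\mid t_x>t_{x+1}\}\bigr),
\]
where $1\leq x<N$.

\begin{thm}\label{core}
Let $F$ be a connected skew shape whose core is nonempty and connected, and suppose that $s_{F'}=s_F$.
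\begin{itemize}
\item[(1)] The shapes $F$ and $F'$ have the same sequence of diagonal lengths, up to reversal.
\item[(2)] If $d(F)=1$, then $F'=F$ or $F'=F^*$.
\item[(3)] If $d(F)=2$ and $F'\neq F,F^*$, then, up to rotating each shape, $F=\delta_n/\mu$ and $F'=\delta_n/\mu^t$ for some $n$ and $\mu$.
\end{itemize}
\end{thm}

For example, $\delta_{n+2k}/\delta_n$ with $k\geq2$ has a connected core and $d=2$. It equals its own transpose, so it is rigid.

If a square is alone in its diagonal, and this diagonal is neither the first nor the last, then deleting the square disconnects $F$. If there is no such square and $N\geq3$, then the core is connected and $t_1<t_2$. Thus we obtain the following consequence.

\begin{cor}\label{cut}
A connected skew shape with at least three squares is rigid if it remains connected after the deletion of any one square.
\end{cor}

A typical shape with $n$ squares is thin, and its core has many components. If a component $C$ occupies the diagonals $a+1,\ldots,b$, we call $b-a$ its \emph{length}, and $a$ and $N-b$ its \emph{margins}. We say that $C$ is \emph{isolated} if no other component of the core has the same Schur function.

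\begin{thm}\label{margin}
Let $F$ be a connected skew shape. Suppose that its core has an isolated component whose two margins are coprime and exceed the length of every component of the core. Then $F$ is rigid.
\end{thm}

These results carry over to reverse plane partitions. Following Lam and Pylyavskyy \cite{LaP}, let
\[
g_F=\sum_\sigma x_1^{n_1(\sigma)}x_2^{n_2(\sigma)}\cdots,
\]
where $\sigma$ runs over the reverse plane partitions of shape $F$ with positive entries, and $n_i(\sigma)$ is the number of columns containing $i$. This function is symmetric, so $g_F=g_{F^*}$, and its part of highest degree is $s_F$. Equalities among the $g_F$ were studied by Alwaise et al.\ \cite{Alw}, who classified them for border strips. Abney-McPeek, An and Ng \cite{AAN} proved \eqref{stem} with $g$ in place of $s$. Hence we have the following.

\begin{cor}
Theorems \ref{main}, \ref{core} and \ref{margin} and Corollary \ref{cut} hold with $g_F$ in place of $s_F$. If $F$ is as in Theorem \ref{core} and $d(F)\leq2$, then $g_F=g_{F'}$ if and only if $s_F=s_{F'}$.
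\end{cor}

We do not prove Conjecture \ref{conj} in full. In particular, for a connected core with $d(F)\geq3$ we obtain only necessary conditions.

The proofs proceed as follows. We attach to each shape two power series, whose product is the gradient of a normalized form of $s_F$. An equality $s_F=s_{F'}$ then gives a series $\Theta$ which compares the two shapes. An isolated component gives a pole of the two series, and we show that this pole cancels in $\Theta$ after a suitable rotation. The cancellation forces the difference between $F$ and $F'$ to be periodic, with both margins as periods. The strategy of extracting periodicity from an equality goes back to the treatment of border strips in \cite{BTW}.

\section{Kernel series}

In this section, we define the kernel series of a connected skew shape, and we derive the identities which follow from an equality of Schur functions.

Write $F=\lambda/\mu$ with $k$ nonempty rows and $\mu_k=0$, and put
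\[
A=\{\mu_i+k-i\mid 1\leq i\leq k\},\qquad B=\{\lambda_i+k-i\mid 1\leq i\leq k\}.
\]
The square $(i,j)$ lies in diagonal $j+k-i$. Hence
\[
t_x=|A\cap[0,x)|-|B\cap[0,x)|.
\]
In this way, connected shapes with $N$ diagonals correspond bijectively to pairs of subsets $A,B$ of $\{0,\ldots,N\}$ with $|A|=|B|$ and $t_1,\ldots,t_N\geq1$. The pair of $F^*$ is $(N-B,N-A)$.

We call a position \emph{opening} if it lies in $A\setminus B$, \emph{closing} if it lies in $B\setminus A$, \emph{full} if it lies in both sets, and \emph{empty} if it lies in neither. This is a variant of the nestings of \cite{RSW}. Position $0$ is opening and position $N$ is closing. For $0<x<N$, position $x$ is opening exactly when $t_x<t_{x+1}$, and closing exactly when $t_x>t_{x+1}$.

Let $h_1,h_2,\ldots$ be the complete symmetric functions, with $h_0=1$ and $h_i=0$ for $i<0$. We treat $h_1,h_2,\ldots$ as independent variables, with $\deg h_i=i$. The Jacobi--Trudi identity \cite{Mac} reads
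\[
s_F=\det[h_{y-x}]_{y\in B,\,x\in A}.
\]
Put $A_1=A\setminus\{0\}$ and $B_1=B\setminus\{N\}$, and let $M$ be the submatrix with rows $B_1$ and columns $A_1$. This matrix is block lower triangular. A component $C$ of the core occupying the diagonals $a+1,\ldots,b$ contributes a diagonal block on the positions $a,\ldots,b$, namely the Jacobi--Trudi matrix of $C$. The remaining positions in $\{1,\ldots,N-1\}$ are full or empty, and each full one contributes the block $[1]$. Therefore
\begin{equation}\label{detM}
\det M=\prod_C s_C,
\end{equation}
where $C$ runs over the components of the core. We write $m$ for the largest length of a component, with $m=0$ if the core is empty.

Let $\KK=\QQ(h_1,\ldots,h_{N-1})$ and $H=\sum_{i\geq0}h_iz^i$. We say that a series is \emph{supported on} a set $S$ if all its nonzero coefficients have indices in $S$. It \emph{vanishes on} $S$ if its coefficients with indices in $S$ are zero. Its \emph{order} is the index of its first nonzero coefficient.

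Since $M$ is invertible, for every series $y$ over $\KK$ there is a unique polynomial $Py$ supported on $A_1$ such that $(y-Py)H$ vanishes on $B_1$. By the block structure, $P$ lowers order by at most $m$. Let $P^*$ be the corresponding operator for $F^*$. The \emph{kernel series} of $F$ are
\[
L=1-P1,\qquad R=1-P^*1.
\]
Thus $L$ is supported on $A$ and $LH$ vanishes on $B_1$, while $R$ is supported on $N-B$ and $RH$ vanishes on $N-A_1$. These are Pad\'e denominators of $H$ with prescribed gaps. The coefficient of $z^j$ in either series is homogeneous of degree $j$.

Set $\Phi=[z^N]LH$. Taking the Schur complement of $M$ gives
\begin{equation}\label{Phi}
s_F=(-1)^{k-1}\,\Phi\,\det M,\qquad \Phi\in h_N+\KK.
\end{equation}
So $h_N$ is the last variable occurring in $s_F$, and $\Phi$ is $s_F$ divided by its coefficient of $h_N$.

We shall use the theorem that $s_F$ is irreducible in $\mathbb Z[h_1,h_2,\ldots]$ whenever $F$ is connected \cite{RSW,BRW}. From now on, suppose that $s_{F'}=s_F$, and mark the objects attached to $F'$ with a prime. Then $F'$ is connected. By \eqref{Phi}, it has $N$ diagonals and $\Phi'=\Phi$. By \eqref{detM} and unique factorization, the components of the two cores have the same multiset of Schur functions. In particular, $m'=m$.

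\begin{thm}\label{LR}
For $1\leq i\leq N$, we have $\partial\Phi/\partial h_i=[z^{N-i}]LR$. Consequently, $LR$ and $L'R'$ agree modulo $z^N$.
\end{thm}

\pf Write $\partial=\partial/\partial h_i$. The series $\partial(LH)=z^iL+H\partial L$ vanishes on $B_1$, and $R-1$ is supported on $N-B_1$. Hence
\[
\partial\Phi=[z^N]\,\partial(LH)=[z^N]\,R\,(z^iL+H\partial L).
\]
Since $\partial L$ is supported on $A_1$ and $RH$ vanishes on $N-A_1$, we have $[z^N]RH\partial L=0$. The formula follows.
\qed

From here on, equalities of series are understood modulo $z^N$. By Theorem \ref{LR}, we may define
\begin{equation}\label{Theta}
\Theta=L/L'=R'/R.
\end{equation}

For example, let $F=\delta_5/(2)$, and let $F'$ be the rotation of $\delta_5/(1,1)$. Then $N=7$, $A=\{0,1,2,5\}$, $B=\{1,3,5,7\}$, $A'=\{0,2,4,6\}$ and $B'=\{3,4,6,7\}$. Each core is a single square. We find
\[
L=1-h_1z+\Bigl(h_2-\frac{h_3}{h_1}\Bigr)z^2+\cdots,\qquad L'=1-\frac{h_3}{h_1}z^2+\cdots,
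\]
so that the pole along $h_1=0$ cancels in $\Theta=1-h_1z+h_2z^2+\cdots$.

We next differentiate $\Theta$. Let $V$ be the $\KK$-vector space with basis $z,\ldots,z^{N-1}$. Series act on $V$ by multiplication. For an operator $T$ on $V$, write $T_{j,i}=[z^j]Tz^i$. For $f,g\in V$, put
\[
\langle f,g\rangle=[z^N]fgH,
\]
and let $f\otimes g$ be the operator $y\mapsto\langle g,y\rangle f$. Let $D_i=\sum_{j=i}^{N-1}h_{j-i}\,\partial/\partial h_j$, so that $D_iH=z^iH$. Define three $\KK$-linear operators on $V$ by
\[
\Delta z^i=-\Theta^{-1}D_i\Theta,\qquad K=P-\Theta P'\Theta^{-1},\qquad K^*=P^*-\Theta^{-1}P'^*\Theta.
\]
Both $K$ and $K^*$ lower order by at most $m$.

\begin{lem}\label{ops}
As operators on $V$, we have $KL=L\Delta$ and $K^*R=-R\Delta$. Moreover, $\langle Kf,g\rangle=\langle f,K^*g\rangle$ for all $f,g\in V$.
\end{lem}

\pf The series $D_i(LH)=(z^iL+D_iL)H$ vanishes on $B_1$, and $D_iL$ is supported on $A_1$. So $D_iL=-P(z^iL)$, and likewise for $F'$. Hence
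\[
L\Delta z^i=-D_iL+\Theta D_iL'=P(z^iL)-\Theta P'(z^iL')=K(z^iL).
\]
Rotating both shapes replaces $L,\Theta,\Delta,K$ by $R,\Theta^{-1},-\Delta,K^*$. This gives the second identity.

The support conditions give $\langle f-Pf,P^*g\rangle=0=\langle Pf,g-P^*g\rangle$. Thus $P^*$ is the adjoint of $P$. The same holds for $F'$, and multiplication by a series is self-adjoint. This proves the last assertion.
\qed

\section{Isolated components}

In this section, we show that an isolated component forces the difference between $F$ and $F'$ to be periodic. We keep the assumption $s_F=s_{F'}$. Let $C$ be an isolated component of $\overline F$ occupying the diagonals $a+1,\ldots,b$, and put $a^*=N-b$. We assume that one of the following holds:
\begin{itemize}
\item[(I)] $C$ is the whole core;
\item[(II)] $a>m$ and $a^*>m$.
\end{itemize}
In both cases,
\begin{equation}\label{far}
b>m\quad\text{and}\quad N-a>m.
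\end{equation}

\begin{thm}\label{period}
After replacing $F'$ by its rotation if necessary, either $F'=F$, or there exist an integer $r$ with $0\leq r\leq m$ and a nonzero sequence $U(1),\ldots,U(N-1)$ in a field of characteristic zero such that
\begin{itemize}
\item[(1)] $U(i)=0$ for $i\leq r$, and $U(N+r-i)=-U(i)$ for $r<i<N$;
\item[(2)] $U(i+a)=U(i)$ whenever $1\leq i<N-a$ and $i\neq r$;
\item[(3)] $U(i+a^*)=U(i)$ whenever $1\leq i<N-a^*$ and $i\neq r$.
\end{itemize}
In case {\rm(I)}, we have $r=0$, the coefficients of $\Theta$ are polynomials in the $h_i$, and $-U(i)$ is the coefficient of $h_iz^i$ in $\Theta$.
\end{thm}

The proof requires five lemmas. Put $\pi=s_C$. An element of $\KK$ is \emph{regular} if its reduced denominator is not divisible by $\pi$. For regular $u$ and $v$, we write $u\equiv v$ if $(u-v)/\pi$ is regular. Derivatives of regular elements are regular. A series is \emph{regular below $j$} if its coefficients of $z^0,\ldots,z^{j-1}$ are regular. Let $\phi$ be the function $\Phi$ of the shape $C$. By \eqref{Phi}, both $\phi/\pi$ and $\pi/\phi$ are regular.

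Delete row $b$ and column $a$ from $M$. The resulting matrix is block lower triangular, and its determinant is obtained from \eqref{detM} by replacing $s_C$ with $s_{\overline C}$. Since $C$ is isolated, this determinant is not divisible by $\pi$. So there is an operator $Q$ with regular entries such that $Qy$ is supported on $A_1\setminus\{a\}$ and $(y-Qy)H$ vanishes on $B_1\setminus\{b\}$. It lowers order by at most $m$. By the block structure, if $y$ has order at least $a$, then $Qy$ has order greater than $a$. The same is true with $b$ in place of $a$. Put
\[
X=1-Q1,\qquad \eta=z^a-Qz^a,\qquad \alpha=[z^b]XH.
\]
Let $Y,\xi,\beta$ be the corresponding objects for $F^*$ and its component $C^*$. All of these are regular. The series $\eta$ and $\xi$ begin with $z^a$ and $z^{a^*}$, respectively.

The first lemma exhibits the poles along $\pi$.

\begin{lem}\label{poles}
We have
\[
L=X-\frac{\alpha}{\phi}\,\eta,\qquad R=Y-\frac{\beta}{\phi}\,\xi,\qquad \Phi=[z^N]XH-\frac{\alpha\beta}{\phi},
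\]
and $P=Q+\phi^{-1}\eta\otimes\xi$ on $V$. Moreover, $\alpha-h_b$ involves only the $h_i$ with $i<b$, and $\beta-h_{N-a}$ involves only the $h_i$ with $i<N-a$.
\end{lem}

\pf The part of $\eta$ of degree at most $b$ is $z^a$ times the series $L$ of the shape $C$. Hence $[z^b]\eta H=\phi$. It follows that for every series $y$,
\[
Py=Qy+\phi^{-1}\eta\,[z^b](y-Qy)H.
\]
Taking $y=1$ gives the formula for $L$, and the formula for $R$ follows by rotation.

Now let $y\in V$. The series $\xi-z^{a^*}$ is supported on $N-(B_1\setminus\{b\})$, and $\xi H$ vanishes on $N-(A_1\setminus\{a\})$. Therefore
\[
[z^b](y-Qy)H=\langle\xi,y-Qy\rangle=\langle\xi,y\rangle,
\]
which gives the formula for $P$. In the same way,
\[
[z^N]\eta H=[z^N]\eta YH=[z^{N-a}]YH=\beta.
\]
This gives the formula for $\Phi=[z^N]LH$.

Finally, the coefficients of $X$ up to degree $b$ are determined by the rows of index less than $b$. This proves the assertion about $\alpha$, and the one about $\beta$ follows by rotation.
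\qed

The core of $F'$ has exactly one component with Schur function $\pi$, and this component has the same $\phi$. We use it to define $Q',X',\eta',\alpha'$ and so on. The second lemma decides whether $F'$ should be rotated.

\begin{lem}\label{orient}
After replacing $F'$ by its rotation if necessary, we have $\alpha\equiv\alpha'$ and $\beta\equiv\beta'$, and the component of $\overline{F'}$ with Schur function $\pi$ has the same margins $a$ and $a^*$ as $C$.
\end{lem}

\pf Since $\Phi=\Phi'$, Lemma \ref{poles} gives $\alpha\beta\equiv\alpha'\beta'$. Let $\kappa$ be the fraction field of $\QQ[h_1,\ldots,h_m]/(\pi)$. The denominators of all four factors lie in $\QQ[h_1,\ldots,h_m]$. So their residues lie in the unique factorization domain $\kappa[h_{m+1},\ldots,h_{N-1}]$.

By Lemma \ref{poles}, each residue either lies in $\kappa$, or is monic of degree one in the last variable that it involves. In the second case it is irreducible. By \eqref{far}, the residues of $\alpha$ and $\beta$ are of the second kind. Hence so are those of $\alpha'$ and $\beta'$, and the two pairs agree up to order. Rotating $F'$ interchanges $\alpha'$ and $\beta'$, so we may assume that $\alpha\equiv\alpha'$ and $\beta\equiv\beta'$. The last variables $h_b$ and $h_{N-a}$ then determine the margins.
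\qed

We fix this choice of $F'$, and put
\[
E=\frac{\Theta\eta'-\eta}{\phi},\qquad E^*=\frac{\Theta^{-1}\xi'-\xi}{\phi}.
\]
By Lemma \ref{poles},
\begin{equation}\label{K}
K=Q-\Theta Q'\Theta^{-1}-E\otimes\xi-\eta\otimes E^*-\phi\,E\otimes E^*.
\end{equation}
Rotating both shapes preserves our assumptions. It interchanges $E$ with $E^*$, $K$ with $K^*$, $a$ with $a^*$, and $b$ with $N-a$. So each statement below has a rotated version, which we shall use freely.

The third lemma shows that the pole cancels in $\Theta$.

\begin{lem}\label{cancel}
The series $E$ has order greater than $a$, and in case {\rm(I)} it has order at least $b$. If $j\leq b$ and $E/\phi$ is regular below $j$, then $E$ and $\Theta$ are regular below $j+a^*$.
\end{lem}

\pf For $u\in\KK$, write $\nabla u=\sum_{i=1}^{N-1}(\partial u/\partial h_i)z^{N-i}$. Let $\partial=\partial/\partial h_i$. The series $\partial(RH)=z^iR+H\partial R$ vanishes on $N-A_1$, and $\eta$ is supported on $A_1$. Hence
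\[
0=[z^N]\eta\,(z^iR+H\partial R)=[z^{N-i}]\eta R+\phi\,[z^{a^*}]\partial R.
\]
The second equality holds because $\partial R$ is supported on $N-B_1$, while $\eta H$ vanishes on $B_1\setminus\{b\}$ and $[z^b]\eta H=\phi$. Since $[z^{a^*}]R=-\beta/\phi$, we obtain $\eta R=\phi\nabla(\beta/\phi)$. The same identity holds for $F'$. Subtracting, and using $R'=\Theta R$, we get
\begin{equation}\label{grad}
ER=\nabla q,\qquad\text{where}\quad q=\frac{\beta'-\beta}{\phi}=[z^{a^*}](R-R').
\end{equation}

By Lemma \ref{orient}, $q$ is regular. It involves only the $h_i$ with $i<N-a$, so $\nabla q$ and $E$ have order greater than $a$. In case (I), the only possible denominator of $R$ and $R'$ is $\pi$. Then $q$ is a homogeneous polynomial of degree $a^*$, and so $E$ has order at least $N-a^*=b$.

By Lemma \ref{poles}, the identities \eqref{grad} and $\Theta L'=L$ can be written as
\[
EY=\nabla q+\beta\,\xi\,\frac{E}{\phi},\qquad
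\Theta\Bigl(X'+\frac{\alpha-\alpha'}{\phi}\,\eta'\Bigr)=X+\alpha E.
\]
The series $Y$ and the series in parentheses are regular and have constant term $1$. Since $\xi$ has order $a^*$, the first identity shows that $E$ is regular below $j+a^*$. The second then shows the same for $\Theta$.
\qed

Taking $j=a+1$ and using the rotated version as well, we see that
\begin{equation}\label{first}
E,\ E^*,\ \Theta\ \text{and}\ \Theta^{-1}\ \text{are regular below}\ a+a^*+1.
\end{equation}

The fourth lemma shows that $K$ detects every difference between the two shapes.

\begin{lem}\label{detect}
Suppose that $\Theta$ is regular below $m+1$, and that $K_{j,i}$ is regular with $K_{j,i}\equiv0$ whenever $j\leq i$. Then $F=F'$.
\end{lem}

\pf Let $y$ be $z^i$ times a series which is regular below $m+1$. Since $K$ lowers order by at most $m$, we have $[z^j]Ky\equiv0$ for all $j\leq i$.

For $i\in A_1'$, take $y=\Theta z^i$. Then $Py=y+Ky$, so $[z^i]Py\equiv1$. Hence $i\in A$.

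For $i\notin B'$ with $0<i<N$, take $y=\Theta H^{-1}z^i$. Then $Py=Ky$, so $[z^i](y-Py)H\equiv1$. Hence $i\notin B$.

Thus $A'\subseteq A$ and $B\subseteq B'$. Since $|A|=|B|$ and $|A'|=|B'|$, both inclusions are equalities.
\qed

We say that an operator $T$ on $V$ has \emph{leading part} $(r,U)$ if its entries with $j\leq i-r$ are regular, $T_{j,i}\equiv0$ for $j<i-r$, and $U(i)$ is the residue of $T_{i-r,i}$ for $r<i<N$. We put $U(i)=0$ for $i\leq r$. The last lemma produces the sequence in Theorem \ref{period}.

\begin{lem}\label{lead}
Suppose that $F\neq F'$. Then $K$, $\Delta$ and $-K^*$ have a common leading part $(r,U)$ with $0\leq r\leq m$ and $U\neq0$. The series $E$, $E^*$ and $\Theta$ are regular below $N-r$. In case {\rm(I)}, the last assertion of Theorem \ref{period} holds.
\end{lem}

\pf We treat the two cases separately.

\noindent
Case (I): By Lemma \ref{cancel} with $j=b$ and its rotated version, $E$, $E^*$ and $\Theta$ are regular below $N$. The denominators of $\Theta=L/L'$ are powers of $\pi$. So $[z^j]\Theta$ is a homogeneous polynomial of degree $j$. It follows that $\Delta_{j,i}=0$ for $j<i$, and that $-\Delta_{i,i}$ is the coefficient of $h_iz^i$ in $\Theta$. By Lemma \ref{ops}, $K$ and $-K^*$ are triangular with the same diagonal as $\Delta$. This diagonal consists of rational numbers, and it is nonzero by Lemma \ref{detect}. We take $r=0$.

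\noindent
Case (II): We first check, using \eqref{K}, that $K_{j,i}$ is regular for $j\leq i$. Such an entry of $\Theta Q'\Theta^{-1}$ involves only the coefficients of $\Theta^{\pm1}$ up to degree $m$. Each of the last three terms of \eqref{K} is a multiple of some $f\otimes g$, where $f$ has order at least $a$ and $g$ has order at least $a^*$. Its entry
\begin{equation}\label{rank}
(f\otimes g)_{j,i}=[z^j]f\cdot[z^{N-i}]gH
\end{equation}
vanishes for $j\leq i$ unless $a\leq j\leq i\leq b$. Since $b-a\leq m$, both $b$ and $N-a$ are at most $a+a^*$. So all these entries are regular by \eqref{first}.

By Lemma \ref{detect}, one of them has a nonzero residue. Hence $K$ has a leading part $(r,U)$ with $0\leq r\leq m$ and $U\neq0$. By Lemma \ref{poles} and (II), the series $L^{\pm1}$ and $R^{\pm1}$ are regular below $m+1$. Since $K$ lowers order by at most $m$, the operators $\Delta=L^{-1}KL$ and $-K^*=R\Delta R^{-1}$ have the same leading part as $K$.

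Now apply \eqref{K} to $z^b$. The first two terms give series of order greater than $b$. Also $\langle\xi,z^b\rangle=1$, and $\langle E^*,z^b\rangle=0$ because $E^*$ has order greater than $a^*$. Therefore
\[
[z^j]E=-K_{j,b}\qquad\text{for } 1\leq j\leq b.
\]
So $E/\phi$ is regular below $b-r$. By Lemma \ref{cancel}, $E$ and $\Theta$ are regular below $N-r$. The rotated argument, applied to $K^*$, gives the same for $E^*$.
\qed

\noindent
{\it Proof of Theorem \ref{period}.} Suppose that $F\neq F'$, and take $(r,U)$ from Lemma \ref{lead}. For $r<i<N$, Lemma \ref{ops} gives
\[
\langle Kz^i,z^{N+r-i}\rangle=\langle z^i,K^*z^{N+r-i}\rangle.
\]
The two sides have residues $U(i)$ and $-U(N+r-i)$, respectively. This proves (1).

To prove (2), let $1\leq i<N-a$ with $i\neq r$, and put $j=i+a-r$. Then $1\leq j<N-r$. Write $\phi L=\sum_x l_xz^x$. By Lemma \ref{poles}, $\phi L=\phi X-\alpha\eta$. So every $l_x$ is regular, $l_x\equiv0$ for $x<a$, and $l_a\equiv-\alpha\not\equiv0$. The identity $KL=L\Delta$ gives
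\begin{equation}\label{key}
\sum_{x\geq i}K_{j,x}\,l_{x-i}=\sum_{y\leq j}l_{j-y}\,\Delta_{y,i}.
\end{equation}

We claim that all the matrix entries in \eqref{key} are regular. For $\Delta_{y,i}$, this holds because $\Theta$ is regular below $N-r$. For $K_{j,x}$, we use \eqref{K}. The entry of $\Theta Q'\Theta^{-1}$ involves coefficients of $\Theta^{\pm1}$ of degree at most
\[
j-x+m\leq a+m-r<N-r,
\]
where the last inequality comes from \eqref{far}. If $i>r$, then $j$ and $N-x$ are both less than $N-r$, so the remaining three terms are regular by \eqref{rank}. If $i<r$, then $j<a$, and these three terms vanish. This proves the claim.

We may therefore take residues in \eqref{key} term by term. On the left, only $x=i+a$ can contribute. On the right, only $y=i-r$ can contribute, and there is no such term when $i<r$. Cancelling the residue of $l_a$, we obtain $U(i+a)=U(i)$. This proves (2), and (3) is its rotated version.
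\qed

\section{Proofs of the main theorems}

In this section, we deduce the two criteria from Theorem \ref{period}. We then show that a random shape satisfies the hypothesis of Theorem \ref{margin}.

\medskip
\noindent
{\it Proof of Theorem \ref{margin}.} Suppose that $s_{F'}=s_F$ and $F'\neq F,F^*$. We are in case (II), so Theorem \ref{period} gives $r$ and $U$. We use the argument behind the theorem of Fine and Wilf \cite{FW}.

Consider $a+a^*$ consecutive integers in $[1,N-1]$, and join two of them if they differ by $a$ or $a^*$. The edges correspond to adding $a$ modulo $a+a^*$. Since $a$ and $a^*$ are coprime, this graph is a single cycle. It remains connected if the vertex $r$ is deleted. Since $3\leq a+a^*\leq N-1$, such intervals cover $[1,N-1]$, and two successive ones share a point other than $r$.

By (2) and (3) of Theorem \ref{period}, $U$ is therefore constant away from $r$. By (1), this constant is zero. This contradicts $U\neq0$.
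\qed

For a connected core, $\Theta$ has no poles at all. This allows us to specialize it near $H=1$, where the kernel series themselves are not defined.

\medskip
\noindent
{\it Proof of Theorem \ref{core}.} We may assume that $F'\neq F,F^*$. We are in case (I). Rotate $F'$ as in Theorem \ref{period}. Then the coefficients of $\Theta^{\pm1}$ are polynomials, and
\begin{equation}\label{linear}
\Theta^{-1}=1+\sum_{i=1}^{N-1}U(i)h_iz^i+(\text{terms with at least two factors }h_j).
\end{equation}

Consider the coefficients of $L$ indexed by $A_1$, together with the coefficients of $LH$ indexed by $\{1,\ldots,N-1\}\setminus B$. There are $N-1$ of them. They generate $\KK$, because $H=LH/L$, and so they are algebraically independent. The coefficients of $L'=L/\Theta$ and $L'H=LH/\Theta$ are polynomials in them. Hence we may assign them arbitrary values, and we obtain the following principle.

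\begin{quote}
Let $f$ and $\tilde f$ be series with constant term $1$, such that $f$ is supported on $A$ and $\tilde f$ vanishes on $B_1$. Evaluate $\Theta$ at $H=\tilde f/f$. Then $f/\Theta$ is supported on $A'$, and $\tilde f/\Theta$ vanishes on $B_1'$.
\end{quote}

Let $o>0$ be an opening position of $F$, and take $f=\tilde f=1+z^o$. Then $H=1$ and $\Theta=1$, so $o$ is an opening position of $F'$. The same argument applies after interchanging the two shapes, or after rotating both. So $F$ and $F'$ have the same opening positions and the same closing positions. This proves (1).

Next, let $c$ be a position with $0<c<N$ which is not closing. Put $f_0=1+sz^o$, and take
\[
(f,\tilde f)=
\begin{cases}
(f_0,\ f_0+\varepsilon z^c), &\text{if } c\notin B,\\
(f_0-\varepsilon z^c,\ f_0), &\text{if $c$ is full.}
\end{cases}
\]
In both cases, $H=1+\varepsilon z^c/f_0+O(\varepsilon^2)$. By \eqref{linear}, the coefficient of $s\varepsilon$ in each of $f/\Theta$ and $\tilde f/\Theta$ is $(U(c)-U(c+o))z^{c+o}$. Hence
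\begin{equation}\label{shift}
U(c+o)=U(c)\qquad\text{if $c+o<N$ and $c+o$ is not opening.}
\end{equation}
Now set $s=0$, and consider the coefficients of $\varepsilon z^c$ in $f/\Theta$ and $\tilde f/\Theta$. They are $U(c)$ and $U(c)+1$ if $c$ is empty in $F$. They are $U(c)-1$ and $U(c)$ if $c$ is full in $F$. Writing $\chi$ for the truth function, we obtain
\begin{equation}\label{diff}
U(c)=\chi(c\in A)-\chi(c\in A')\qquad\text{if $c$ is full or empty.}
\end{equation}

Let $p$ be the least period of the sequence $U$, and extend $U$ to $\mathbb Z$ with period $p$. By Theorem \ref{period}, we have $2\leq p\leq\min(a,a^*)$. We claim that $p$ divides every opening position.

Suppose not, and let $o$ be the largest opening position not divisible by $p$. Let $1\leq c\leq p$. Then $c\leq a$, so $c$ is not closing. Also $c+o<a^*+b=N$. By the choice of $o$, the position $c+o$ can be opening only if it is divisible by $p$. So \eqref{shift} gives $U(c+o)=U(c)$ for all residues $c$ modulo $p$, with at most one exception. The differences $U(c+o)-U(c)$ sum to zero over a period, so there is no exception. Thus $\gcd(o,p)$ is a period of $U$, contrary to the choice of $p$. This proves the claim.

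By rotation, $p$ also divides $N-x$ for every closing position $x$. Hence $p$ divides $d(F)$, which proves (2).

Finally, let $d(F)=2$, so that $p=2$. Since $U(N-i)=-U(i)$ and $U\neq0$, the number $N$ is odd and $U(i)=(-1)^{i+1}U(1)$. Position $1$ is full or empty, so $U(1)=\pm1$ by \eqref{diff}. After interchanging $F$ and $F'$ if necessary, we may assume that $U(1)=1$.

The opening positions are even and the closing positions are odd. By \eqref{diff}, the remaining odd positions are full in $F$ and empty in $F'$. The remaining even positions are empty in $F$ and full in $F'$. Therefore
\[
B=N-A'=\{1,3,\ldots,N\},\qquad B'=\{0,\ldots,N\}\setminus A.
\]
So $N=2k-1$, and both $F$ and the rotation of $F'$ have outer shape $\delta_{k+1}$. Write $F=\delta_{k+1}/\mu$. By \cite[I.(1.7)]{Mac}, we have $N-B'=\{\mu^t_j+k-j\mid 1\leq j\leq k\}$. Hence the rotation of $F'$ is $\delta_{k+1}/\mu^t$. This proves (3).
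\qed

It remains to treat a random shape. Connected skew shapes are also known as parallelogram polyominoes. We use the known estimate
\begin{equation}\label{count}
c_n\sim\gamma\rho^{-n},\qquad\text{where }\gamma>0\text{ and }1/\rho=2.309\ldots;
\end{equation}
see Bender \cite{Ben} or Flajolet and Sedgewick \cite{FS}.

\medskip
\noindent
{\it Proof of Theorem \ref{main}.} The positions $1,\ldots,N-1$ of a connected shape split into a sequence of \emph{pieces}. A piece is either a component $C$ of the core, occupying the positions $a,\ldots,b$, or a single full or empty position outside these intervals. Every finite sequence of pieces arises from exactly one shape. Define the \emph{weight} of a piece to be the number of positions it occupies, plus $|C|$ if it is a component $C$. The number of squares of the shape is then one more than the total weight.

Let $W(x)$ be the generating function of pieces by weight, so that
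\[
\sum_{n\geq0}c_{n+1}x^n=\frac1{1-W(x)}.
\]
By \eqref{count}, the ratio $(1-W(x))/(1-x/\rho)$ has a finite limit as $x$ increases to $\rho$. Hence $W(\rho)=1$ and $W'(\rho)<\infty$. So we obtain a probability distribution on pieces by giving probability $\rho^w$ to each piece of weight $w$. Its mean weight $\bar w$ is finite.

Take an infinite sequence of independent pieces with this distribution. Some initial segment has total weight $n-1$ with probability $c_n\rho^{n-1}$, which is bounded away from zero. Conditioned on this event, the segment is a uniformly random connected shape $F$ with $n$ squares. So any event whose probability tends to $1$ keeps this property after the conditioning. Put $J=\lfloor n/(4\bar w)\rfloor$. We shall show that each of the following three events has probability tending to $1$.

\medskip\noindent
Event 1: The first $3J$ pieces have total weight less than $n-1$, and none of the first $n$ pieces has weight greater than $J$.

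This follows from the law of large numbers and the finiteness of $\bar w$.

\medskip
For the other two events, we need a supply of rigid components. Consider the shapes whose positions are, in order, two opening positions, $j$ full or empty positions, and two closing positions. There are $2^j$ such shapes. Each has diagonal lengths $1,2,\ldots,2,1$, so it is rigid by Theorem \ref{core}(2). As a piece, it has weight $3j+8$.

Choose $j$ so that $\rho^{3j+8}$ is within a constant factor of $n^{-1.1}$. Since $1/\rho<4$, we have $2^j>n^{0.18}$ for large $n$. Fix $\lceil n^{0.15}\rceil$ of these shapes, and call them \emph{special}. The probability $\theta$ that a piece is special is within a constant factor of $n^{-0.95}$.

\medskip\noindent
Event 2: Among the first $n$ pieces, no special piece has the same Schur function as another component.

By rigidity, the other component would be the same shape or its rotation. So the probability of failure is at most $2n^2\theta\rho^{3j+8}=O(n^{-0.05})$.

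\medskip\noindent
Event 3: For every positive integer $\nu\leq n$, some piece with index in $(J,2J]$ is special and starts at a position coprime to $\nu$.

Fix $\nu$, and let $\omega$ be the number of its distinct prime factors. By inclusion-exclusion, any $I$ consecutive integers include at least $2^{-\omega}I-2^{\omega}$ integers coprime to $\nu$. We have $2^\omega\leq n^{o(1)}$ uniformly in $\nu$. So this count is positive for $I=\lceil n^{0.01}\rceil$ and large $n$.

Let $u_i$ be the probability that some initial segment of pieces occupies exactly $i$ positions. Every $u_i$ is positive, and $u_i$ has a positive limit by the renewal theorem. So there is a constant $u>0$ with $u_i\geq u$ for all $i\geq0$.

Among the indices in $(J,2J]$, form $\lfloor J/I\rfloor$ disjoint groups of $I$ consecutive indices. Condition on the pieces before a given group, and let $y$ be the position at which the group starts. Choose $i$ with $0\leq i<I$ such that $y+i$ is coprime to $\nu$. With probability $u_i\theta\geq u\theta$, some piece of the group starts at $y+i$ and is special. Taking the union over $\nu$, we see that Event 3 fails with probability at most
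\[
n(1-u\theta)^{\lfloor J/I\rfloor}\leq n\exp(-u'n^{0.04})
\]
for some constant $u'>0$ and all large $n$. This tends to $0$.

\medskip
Now suppose that all three events hold, and that an initial segment forms a shape $F$ with $n$ squares and $N$ diagonals. By Event 1, $F$ has at least $3J$ pieces, and all components of its core have length less than $J$. Every special component has length $j+3$, so its margins have sum $\nu=N-j-3\leq n$. By Event 3, some special component with index in $(J,2J]$ has a left margin coprime to $\nu$. Its two margins are then coprime, and both exceed $J$. By Event 2, this component is isolated. Hence $F$ is rigid by Theorem \ref{margin}.

The two margins of this isolated component are different, so $F\neq F^*$. Thus all but $o(c_n)$ of the shapes lie in classes of exactly two shapes with the same Schur function. This completes the proof.
\qed

\end{document}
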